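\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\title{\textbf{A short proof of the scalar behavior at characteristic points\\
for the complex-valued semilinear wave equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azaiez, Jendrej and Zaag proved that, at a characteristic blow-up point of the
one-dimensional complex-valued semilinear wave equation, the solution is asymptotic
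to a rotation of a sum of at least two solitons, with alternating signs and explicit
centers. We give a short self-contained proof of this theorem for all $p>1$.
A time average reduces the dynamics to elliptic estimates, a weighted sum of angles
controls the complex Toda system, and a pointwise estimate in null coordinates shows
that there are at least two solitons. The proof uses neither the spectral theory of
the linearized flow, nor a trapping theorem, nor any result on non-characteristic points.
\end{abstract}

\medskip

{\bf MSC 2010 Classification}: 35B40, 35B44, 35L05, 35L71

\medskip

{\bf Keywords}: Semilinear wave equation, characteristic point, multi-soliton,
first order Toda system, \L ojasiewicz inequality

\section{Introduction}

We study blow-up solutions of the equation
\begin{equation}\label{equ}
\left\{\begin{array}{l}
\partial_t^2u=\partial_x^2u+f(u),\qquad f(u)=|u|^{p-1}u,\\
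u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{array}\right.
\end{equation}
where $x\in\R$, $u(x,t)\in\CC$ and $p>1$. The data $(u_0,u_1)$ belong to the uniformly
local space $H^1_{loc,u}\times L^2_{loc,u}$. Throughout the paper,
\[
\beta=\frac2{p-1}.
\]

The domain of $u$ is the union of the open backward light cones on which a solution
exists. For a blow-up solution it has the form $D=\{(x,t)\;|\;0\le t<T(x)\}$, where
$T:\R\to(0,\infty)$ is $1$-Lipschitz (see Alinhac \cite{Al}). A point $x_0$ is
\emph{non-characteristic} if, for some $\delta_0\in(0,1)$,
\begin{equation}\label{nonchar}
T(x)\ge T(x_0)-\delta_0|x-x_0|\quad\mbox{for all $x$ near $x_0$}.
\end{equation}
The other points are \emph{characteristic}, and they form the set $\cS$.

\medskip

The behavior of $u$ near $(x_0,T(x_0))$ is described in the similarity variables
\begin{equation}\label{defw}
w_{x_0}(y,s)=(T(x_0)-t)^\beta u(x,t),\quad y=\frac{x-x_0}{T(x_0)-t},\quad
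s=-\log(T(x_0)-t).
\end{equation}
With $\rho(y)=(1-y^2)^\beta$, the energy and the norm of the energy space $\cH$ are
\begin{align}
E(w,\partial_sw)&=\int_{-1}^1\Big(\frac12|\partial_sw|^2+\frac12|\partial_yw|^2(1-y^2)
+\frac{p+1}{(p-1)^2}|w|^2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy,\label{defE}\\
\|(q_1,q_2)\|_{\cH}^2&=\int_{-1}^1\big(|q_1|^2+|q_1'|^2(1-y^2)+|q_2|^2\big)\rho\,dy.\nonumber
\end{align}
The solitons are the functions
\[
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{\beta/2}}{(1+dy)^\beta},\qquad |d|<1,\qquad
\kappa_0^{p-1}=\frac{2(p+1)}{(p-1)^2}=\beta(\beta+1).
\]
For $k\ge2$, let
\begin{equation}\label{zbar}
\bar\zeta_j(s)=\frac{p-1}2\Big(j-\frac{k+1}2\Big)\log s+\alpha_{k,j},\qquad j=1,\dots,k.
\end{equation}
The constants $\alpha_{k,j}$ are determined by requiring that $\sum_j\bar\zeta_j=0$ and
that $(\bar\zeta_j)$ solve the first order Toda system
\begin{equation}\label{toda}
\bar\zeta_j'=A\big(e^{-\beta(\bar\zeta_j-\bar\zeta_{j-1})}
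-e^{-\beta(\bar\zeta_{j+1}-\bar\zeta_j)}\big),\qquad
\bar\zeta_0\equiv-\infty,\quad\bar\zeta_{k+1}\equiv+\infty,
\end{equation}
where
\begin{equation}\label{defA}
A=\frac{p\,2^\beta\kappa_0^{p-1}}{\beta\int_{-1}^1\rho\,dy}
\int_\R\cosh^{-p\beta}(z)\,e^{\beta z}\tanh z\,dz>0.
\end{equation}

\medskip

For real-valued solutions, Merle and Zaag obtained the blow-up rate in \cite{MZ03}, the
decomposition into solitons in \cite{MZ07}, and the classification of characteristic
points in \cite{MZ12}. C\^ote and Zaag \cite{CZ} then found the exact asymptotics of the
centers. A recent survey is given by Zaag in \cite{Z}.

For complex-valued solutions, non-characteristic points were treated by Azaiez \cite{Az},
and characteristic points by Azaiez, Jendrej and Zaag \cite{AJZ}. Our purpose is to give a
simpler proof of the main result of \cite{AJZ}, which reads as follows.

\begin{mainthm}[Blow-up behavior at characteristic points]\label{th1}
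Let $x_0\in\cS$. There exist an integer $k=\bar k(x_0)\ge2$ and real numbers
$\bar\theta(x_0)$ and $\bar\zeta(x_0)$ such that, as $s\to\infty$,
\begin{equation}\label{decom}
\left\|\begin{pmatrix}w_{x_0}(s)\\ \partial_sw_{x_0}(s)\end{pmatrix}
-e^{i\bar\theta(x_0)}\begin{pmatrix}\sum_{j=1}^k(-1)^{j+1}\kappa(d_j(s),\cdot)\\0\end{pmatrix}
\right\|_{\cH}\to0
\end{equation}
and $E(w_{x_0}(s),\partial_sw_{x_0}(s))\to kE(\kappa_0,0)$, where
$d_j(s)=-\tanh(\bar\zeta_j(s)+\bar\zeta(x_0))$.
\end{mainthm}

\begin{rk}
The only facts about \eqref{equ} that we take for granted are those of the local Cauchy
theory. The paper \cite{AJZ} also obtains a rate of convergence for the parameters, and
deduces from Theorem \ref{th1} the shape of the blow-up graph near $\cS$. We do not
revisit these two points.
\end{rk}

The proof in \cite{AJZ} has three main parts, and we replace each of them.

\smallskip\noindent
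- \emph{Reduction to a Toda system.} Following \cite{MZ07,MZ12,Az}, the remainder is split
in \cite{AJZ} along the spectrum of two non-self-adjoint operators, and its stable and
unstable components are followed in time. Here we average the solution over a unit time
interval. The average solves the stationary equation up to an error of size $\delta$,
where $\delta^2$ is the dissipation over that interval. Estimates at a fixed time then
bound the remainder, the interaction and the excess energy in terms of $\delta$. This
makes every error in the Toda system integrable.

\smallskip\noindent
- \emph{Analysis of the Toda system.} In \cite{AJZ}, this uses two Lyapunov functionals,
the Perron--Frobenius theorem and Tauberian arguments near a saddle point. Here one
bounded function, a weighted sum of the angles between neighbors, shows that the phases
converge. The centers then solve the real Toda system, whose flow is non-expanding, up to
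an integrable error.

\smallskip\noindent
- \emph{The inequality $k\ge2$.} In \cite{AJZ}, this is adapted from \cite{MZ12}. It
relies on the corner property of the blow-up graph, on a trapping theorem and on the
theory of non-characteristic points. Here it follows from d'Alembert's formula on a null
rectangle: where the solution is small in a scale invariant sense, it extends across the
side of the light cone.

\medskip

Several of our tools come from earlier work. The functional \eqref{defE}, and the idea of
lowering the vertex of the cone, are due to Antonini and Merle \cite{AM}. The variable
$\xi=\operatorname{artanh}y$ is used in \cite{MZ07}. In this variable the equation
resembles a damped Klein--Gordon equation. Our a priori bound adapts an argument of
Cazenave \cite{Ca}, in the form given for that equation by C\^ote, Martel and Yuan
\cite{CMY}, who also absorb total derivatives into the centers. The extraction of solitons
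is an elementary case of concentration-compactness (Lions \cite{Li}, Feireisl \cite{Fe}).
Bounding the interaction by the residual is a known step in quantitative stability, see
Figalli and Glaudo \cite{FG}, Deng, Sun and Wei \cite{DSW}, and Chen, Fan and Liao
\cite{CFL}. Deducing decay from an inequality between energy and dissipation is the
\L ojasiewicz--Simon method \cite{Si,HJ}. Finally, the complex Toda system was discovered
in \cite{AJZ}, where the weights $j(k-j)/2$ are also used, and the use of partial sums of
the centers to find the signs goes back to \cite{MZ12}.

\medskip

The paper is organized as follows:\\
- In Section \ref{sec2}, we bound the solution and decompose its time average into solitons.\\
- In Section \ref{sec3}, we derive the complex Toda system with integrable errors.\\
- In Section \ref{sec4}, we find the asymptotic behavior of this system.\\
- In Section \ref{sec5}, we show that $k\ge2$ and finish the proof of Theorem \ref{th1}.\\
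The integrals involving several solitons are computed in Appendix \ref{app}.

\section{Convergence to a sum of decoupled solitons}\label{sec2}

This section has three steps:\\
- In Section \ref{sub21}, we write the equation and two identities in the variable $\xi$.\\
- In Section \ref{sub22}, we prove a uniform bound, valid at every point.\\
- In Section \ref{sub23}, we introduce the time average and decompose it.

\medskip

By the local theory, $u$ is continuous on $D$ and satisfies Duhamel's formula, and
$(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$, locally in $D$.
Moreover, for every $a\in\R$,
\begin{equation}\label{unb}
u\mbox{ is unbounded on }\cC_a=\{(x,t)\;|\;0\le t<T(a)-|x-a|\}.
\end{equation}
Indeed, suppose $|u|\le M$ on $\cC_a$, and replace $f$ by a globally Lipschitz function
equal to $f$ on $\{|z|\le M+1\}$. The new solution is global, continuous and equal to $u$
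on $\cC_a$. It therefore solves \eqref{equ} on a slightly larger cone, contrary to the
definition of $D$.

We call a point $a$ \emph{proper} if $T(x)>T(a)-|x-a|$ for all $x\ne a$. In that case the
closure of $\cC_a$, without its vertex, lies in $D$. We will see in Section \ref{sec5}
that every point is proper.

\subsection{The equation in the hyperbolic variable}\label{sub21}

Given $a\in\R$ and $0<T_0\le T(a)$, define $w$ by \eqref{defw} with $(a,T_0)$ in place of
$(x_0,T(x_0))$. For $\xi\in\R$ and $s\ge s_0=-\log T_0$, set
\[
y=\tanh\xi,\qquad\mu=1-y^2=\cosh^{-2}\xi,\qquad
W(\xi,s)=W_{a,T_0}(\xi,s)=\mu^{\beta/2}w(y,s).
\]
We write $W_a$ for $W_{a,T(a)}$. For functions of $\xi$, we denote the $L^r(\R)$ norm by
$\|\cdot\|_r$, and we put
\[
\la U,V\ra=\Re\int_\R U\bar V,\qquad\|V\|^2=\|V'\|_2^2+\beta^2\|V\|_2^2,\qquad
I(V)=\frac12\|V\|^2-\frac1{p+1}\|V\|_{p+1}^{p+1}.
\]
Thus $I'(V)=-V''+\beta^2V-f(V)$. The differential of $f$ as a map of $\R^2$ is denoted by
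$f'$, and it is a symmetric matrix.

In the coordinates $T_0-t=e^{-\tau}\cosh\xi$, $x-a=e^{-\tau}\sinh\xi$, we have
$\partial_t^2-\partial_x^2=e^{2\tau}(\partial_\tau^2-\partial_\xi^2)$ and
$u=e^{\beta\tau}W(\xi,\tau-\log\cosh\xi)$. Hence \eqref{equ} becomes
$(\partial_s+\beta)^2W-(\partial_\xi-y\partial_s)^2W=f(W)$, that is,
\begin{equation}\label{eqW}
\mu W_{ss}+\Lambda W_s+I'(W)=0,\qquad\Lambda=2\beta+2y\partial_\xi+\mu.
\end{equation}
The operator $\Lambda$ and its adjoint are bounded from $H^1$ to $L^2$ and from $L^2$ to
$H^{-1}$. Since $\partial_\xi y=\mu$,
\begin{equation}\label{skew}
\la\Lambda V,V\ra=2\beta\|V\|_2^2\quad\mbox{for all }V\in H^1.
\end{equation}
The soliton $\kappa(-\tanh\zeta,\cdot)$ becomes $Q(\cdot-\zeta)$, where
\[
Q(\xi)=\kappa_0\cosh^{-\beta}\xi,\qquad-Q''+\beta^2Q=Q^p,\qquad|Q'|+|Q''|\le CQ.
\]
We have $\int|w|^2\rho\,dy=\int\mu|W|^2d\xi$, the same for $\partial_sw$, and
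\[
\int_{-1}^1|\partial_yw|^2(1-y^2)\rho\,dy=\int_\R|W_\xi+\beta yW|^2d\xi
=\|W\|^2-\beta(\beta+1)\int_\R\mu|W|^2d\xi.
\]
Therefore, setting $N^2=\|W\|^2+\int\mu|W_s|^2$ and $E(s)=E(w(s),\partial_sw(s))$,
\begin{equation}\label{dict}
\|(w,\partial_sw)\|_{\cH}\le CN,\qquad E=\frac12N^2-\frac1{p+1}\|W\|_{p+1}^{p+1},\qquad
E(\kappa_0,0)=I(Q).
\end{equation}

Assume now that $T_0<T(a)$, or that $a$ is proper. Let $G=\la\mu W_s,W\ra$. Multiplying
\eqref{eqW} by $W_s$ and by $W$, we obtain
\begin{equation}\label{diss}
E'=-2\beta\|W_s\|_2^2
\end{equation}
and $G'=\int\mu|W_s|^2-\la W_s,\Lambda^*W\ra-\|W\|^2+\|W\|_{p+1}^{p+1}$. By \eqref{dict},
the second identity gives
\begin{equation}\label{virial}
G'+O(N\|W_s\|_2)=\frac{p-1}2N^2-(p+1)E=\frac{p-1}{p+1}\|W\|_{p+1}^{p+1}-2E.
\end{equation}
To justify these identities, note that a compact interval of $s$ corresponds to a region
with compact closure in $D$. For the mollifications $u_n$ of $u$, the functions $W_n$ and
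their derivatives decay exponentially in $\xi$. The computations thus apply to $u_n$, with
$(\partial_t^2-\partial_x^2)u_n$, which tends uniformly to $f(u)$, treated as a source
term. The energy identity for $u_n-u_m$ shows that $\partial_sW_n$ converges in
$L^2(d\xi\,ds)$ on that interval, and we pass to the limit.

\subsection{A uniform bound}\label{sub22}

\begin{proposition}[Boundedness in the energy space]\label{propbound}
For every $a\in\R$, the function $W_a(s)$ is bounded in $H^1(\R)$, hence in
$L^\infty(\R)$, uniformly in $s$.
\end{proposition}

\begin{proof}
Take first $T_0<T(a)$, and let $W=W_{a,T_0}$ and $N_0=N(s_0)$. In this proof the constants
depend only on $p$. Since $u$ is bounded on the closed cone with vertex $(a,T_0)$, we have
$\|W(s)\|_{p+1}\to0$. As $E$ is nonincreasing, \eqref{dict} shows that $0\le E\le N_0^2/2$
and that $N$ is a bounded function.

By \eqref{diss}, \eqref{virial} and Young's inequality, for $C_1$ large enough the function
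$F=G-C_1E$ satisfies
\begin{equation}\label{Fineq}
F'\ge\frac{p-1}4N^2-CN_0^2,\qquad|F|\le CN^2.
\end{equation}
Thus $F'\ge c|F|-CN_0^2$. If $F$ exceeded $CN_0^2/c$ at some time, it would tend to
infinity, which is impossible. Also, $F$ increases whenever $F<-CN_0^2/c$. Hence
$|F|\le C'N_0^2$ for all $s\ge s_0$. Integrating \eqref{Fineq} and \eqref{diss} over
$(s,s+1)$, we get
\[
\|W\|_{H^1(\R\times(s,s+1))}\le CN_0.
\]
The trace theorem and the embedding $H^{1/2}(\R)\subset L^{p+1}(\R)$ give
$\|W(s)\|_{p+1}\le CN_0$. By \eqref{dict}, it follows that $N(s)^2\le N_0^2+CN_0^{p+1}$.

Now let $T_0\uparrow T(a)$. Then $N_0$ stays bounded, since it is controlled by the
$H^1\times L^2$ norm of the data on $\{|x-a|<T(a)\}$. As $W_{a,T_0}\to W_a$ pointwise, the
bound passes to the limit.
\end{proof}

\subsection{Decomposition of the time average}\label{sub23}

Until the end of Section \ref{sec3}, $a$ is a proper point, $W=W_a$, and the constants may
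depend on $u$ and $a$. By Proposition \ref{propbound}, \eqref{dict} and \eqref{diss}, the
functions $E$ and $N$ are bounded, and
\begin{equation}\label{defdelta}
\delta(s)^2:=\int_s^{s+1}\|W_s(\tau)\|_2^2\,d\tau=\frac{E(s)-E(s+1)}{2\beta}\to0
\quad\mbox{as }s\to\infty.
\end{equation}
Fix a nonnegative $\chi\in C_c^\infty(0,1)$ with integral $1$, and define
\[
v(s)=\int_0^1\chi(\tau)W(s+\tau)\,d\tau.
\]
This is a smooth and bounded function of $s$ with values in $H^1$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{av}
\|v_s\|_2+\|v_{ss}\|_2+\sup_{0\le\tau\le1}\|W(s+\tau)-v(s)\|_2\le C\delta(s).
\end{equation}
Averaging \eqref{eqW}, we find
\begin{equation}\label{eqv}
\mu v_{ss}+\Lambda v_s+I'(v)=R,\qquad
R=\int_0^1\chi(\tau)\big[f(W(s+\tau))-f(v(s))\big]d\tau.
\end{equation}
Since $W$ is bounded, \eqref{av} gives $\|R\|_2\le C\delta$, and therefore
\begin{equation}\label{PS}
\|I'(v(s))\|_{H^{-1}}\le C\delta(s).
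\end{equation}

Given centers $\zeta_1<\dots<\zeta_k$ and phases $\theta_1,\dots,\theta_k$, we write
\[
Q_j=Q(\cdot-\zeta_j),\qquad K_j=e^{i\theta_j}Q_j,\qquad K=\sum_{j=1}^kK_j,\qquad q=v-K,
\]
and we introduce the null directions
\[
Z_j=\partial_{\zeta_j}K=-e^{i\theta_j}Q_j',\qquad
\tilde Z_j=\partial_{\theta_j}K=ie^{i\theta_j}Q_j.
\]
By the equation of $Q$,
\begin{equation}\label{Iq}
I'(v)=-q''+\beta^2q+\sum_jf(K_j)-f(v).
\end{equation}

\begin{proposition}[Decomposition and choice of the parameters]\label{propdec}
There exist an integer $k=k(a)\ge0$ and $C^1$ functions $\zeta_j(s)$, $\theta_j(s)$,
$1\le j\le k$, defined for large $s$, such that
\begin{gather}
\|q\|\to0\quad\mbox{and}\quad\zeta_{j+1}-\zeta_j\to\infty\quad\mbox{as }s\to\infty,\label{dec}\\
\la v,Z_j\ra=\la v,\tilde Z_j\ra=0,\qquad|\zeta_j'|+|\theta_j'|\le C\delta.\label{orth}
\end{gather}
Moreover, $W-K\to0$ in $L^2\cap L^\infty$. If $k=0$, then $K=0$.
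\end{proposition}

\begin{proof}
\textbf{Step 1: Stationary solutions.} Let $V\in H^1$ be a nonzero solution of $I'(V)=0$.
Then $V\in H^2\cap C^2$. The quantities $\Im(\bar VV')$ and
$|V'|^2-\beta^2|V|^2+\frac2{p+1}|V|^{p+1}$ are constant and vanish at infinity, so they
are zero. At a maximum point $\zeta$ of $|V|$ we also have $\Re(\bar VV')=0$. Hence
$V'(\zeta)=0$ and $|V(\zeta)|=\kappa_0$. By uniqueness for the ODE,
$V=e^{i\theta}Q(\cdot-\zeta)$ for some $\theta$.

\smallskip
\textbf{Step 2: Decomposition along sequences.} Let $s_n\to\infty$ and $v_n=v(s_n)$. We
extract subsequences freely. Any weak limit in $H^1$ of translates of $v_n$ is also a
locally uniform limit, and it is a stationary solution by \eqref{PS}.

Suppose that we have found $k\ge0$ sequences $\zeta_{j,n}$, whose mutual distances tend to
infinity, such that $v_n(\cdot+\zeta_{j,n})\rightharpoonup e^{i\theta_j}Q$. Let
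$q_n=v_n-\sum_je^{i\theta_j}Q(\cdot-\zeta_{j,n})$. If $|q_n(\xi_n)|\ge c>0$ for some points
$\xi_n$, then $|\xi_n-\zeta_{j,n}|\to\infty$ for each $j$, and $v_n(\cdot+\xi_n)$ has a
nonzero limit. By Step 1, this gives one more such sequence. Since
$k\|Q\|_2^2\le\sup_s\|v(s)\|_2^2$, the process stops, and at that stage
$\|q_n\|_\infty\to0$. Pairing \eqref{Iq} with $q_n$, we obtain
\[
\|q_n\|^2\le o(1)+C\int\Big(\sum_jQ^p(\cdot-\zeta_{j,n})+|q_n|^p\Big)|q_n|
\le o(1)+C\|q_n\|_\infty+C\|q_n\|_\infty^{p-1}\to0.
\]
In particular $\|v_n\|_2^2\to k\|Q\|_2^2$. The function $\|v(s)\|_2^2$ is continuous and
bounded, and its limit points form a discrete set, so it converges. Thus $k$ does not
depend on the sequence. Consequently, \eqref{dec} holds for some parameters
$\hat\zeta_j(s)$, $\hat\theta_j(s)$, which need not be continuous.

\smallskip
\textbf{Step 3: Choice of the parameters.} Let $P=Q*Q$. This function is even and positive,
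it tends to $0$ at infinity, $P''(0)=-\|Q'\|_2^2<0$, and
\[
P'(\zeta)=\int_0^\infty Q'(\xi)\big(Q(\zeta-\xi)-Q(\zeta+\xi)\big)d\xi<0
\quad\mbox{for }\zeta>0.
\]
Put $\Psi(\zeta,s)=\int v(\xi,s)Q(\xi-\zeta)\,d\xi$. By Step 2,
$\Psi(\cdot,s)-\sum_je^{i\hat\theta_j}P(\cdot-\hat\zeta_j)$ tends to $0$ uniformly, together
with two derivatives. So, for large $s$, the function $|\Psi(\cdot,s)|$ has exactly $k$
critical points $\zeta_1<\dots<\zeta_k$ in the set where it exceeds $P(0)/2$. They satisfy
$\zeta_j-\hat\zeta_j\to0$ and $\partial_\zeta^2|\Psi|(\zeta_j,s)\to P''(0)$. By the implicit
function theorem, they are $C^1$ in $s$ and $|\zeta_j'|\le C\|v_s\|_2$.

Let $\theta_j(s)$ be a continuous argument of $\Psi(\zeta_j(s),s)$. Then
$|\theta_j'|\le C\|v_s\|_2$ and $e^{i\theta_j}-e^{i\hat\theta_j}\to0$, so \eqref{dec} holds.
At $\zeta=\zeta_j$ we have $\la v,Z_j\ra=\partial_\zeta|\Psi|=0$ and
$\la v,\tilde Z_j\ra=\Im(e^{-i\theta_j}\Psi)=0$, which completes \eqref{orth}. Finally,
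$W-K$ tends to $0$ in $L^2$ by \eqref{av}, and it is bounded in $H^1$, so it tends to $0$
in $L^\infty$.
\end{proof}

\section{Projection of the averaged equation on the null directions}\label{sec3}

In this section we assume that $k=k(a)\ge1$. For $1\le j\le k-1$, we set
\[
J_j=e^{-\beta(\zeta_{j+1}-\zeta_j)},\qquad b_j=\theta_{j+1}-\theta_j,\qquad
J=\sum_{j=1}^{k-1}J_j,
\]
and all terms containing $J_0$ or $J_k$ are taken to be zero. In an equation, the symbol
$L^1$ stands for a function of $s$ which is integrable near $+\infty$. We prove the
following statement.

\begin{proposition}[Strong convergence and equations for the parameters]\label{proptoda}
As $s\to\infty$,
\begin{equation}\label{strong}
E(s)\to kI(Q)\quad\mbox{and}\quad\|W-K\|^2+\int\mu|W_s|^2\to0.
\end{equation}
Moreover, after adding to $\zeta_j$ and $\theta_j$ suitable $C^1$ functions which tend to
$0$, we have for $j=1,\dots,k$
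\begin{align}
\zeta_j'&=A\,(J_j\cos b_j-J_{j-1}\cos b_{j-1})+L^1,\label{toda1}\\
\theta_j'&=B\,(J_j\sin b_j-J_{j-1}\sin b_{j-1})+L^1,\label{toda2}
\end{align}
where $A$ is given by \eqref{defA} and $B=B(p)>0$.
\end{proposition}

The proof has three steps:\\
- In Section \ref{sub31}, we bound $q$ and $J$ in terms of $\delta$.\\
- In Section \ref{sub32}, we obtain the decay of $\delta$ and prove \eqref{strong}.\\
- In Section \ref{sub33}, we derive \eqref{toda1} and \eqref{toda2}.

\medskip

We will use the constants
\[
\bar p=\min(p,2),\qquad\eta=\frac{\bar p-1}4\in\Big(0,\frac14\Big],\qquad
\gamma=2^\beta\kappa_0\int_\R Q^pe^{\beta\xi}d\xi.
\]
We will also use the following inequality, valid for $z$ and $h$ in a bounded subset of $\CC$:
\begin{equation}\label{taylor}
|f(z+h)-f(z)-f'(z)h|\le C\min\big(|h|^{\bar p},\,|z|^{\bar p-2}|h|^2\big).
\end{equation}
It holds because the left-hand side is at most $C|z|^{p-2}|h|^2$ if $|h|<|z|/2$, and at
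most $C|h|^p$ otherwise.

\subsection{Size of the remainder and of the interaction}\label{sub31}

\begin{lemma}[Interaction of the solitons]\label{lemtable}
For large $s$, the following holds.\\
(i) $\int Q_jQ_l\le CJ^{3/4}$ for $j\ne l$, and $|I(K)-kI(Q)|\le CJ$.\\
(ii) $\|f(K)-\sum_jf(K_j)\|_2^2\le CJ^{1+\eta}$.\\
(iii) For $j=1,\dots,k$,
\begin{align*}
-\la I'(v),Z_j\ra&=\beta\gamma\,(J_j\cos b_j-J_{j-1}\cos b_{j-1})+O(\|q\|^2+J^{1+\eta}),\\
-\la I'(v),\tilde Z_j\ra&=\gamma\,(J_j\sin b_j-J_{j-1}\sin b_{j-1})+O(\|q\|^2+J^{1+\eta}).
\end{align*}
\end{lemma}

\begin{proof}
This is a computation at a fixed time, carried out in Appendix \ref{app}.
\end{proof}

\begin{lemma}[Control by the dissipation]\label{lemsize}
For large $s$, we have $J\le C\delta$ and $\|q\|^2\le C\delta^{1+\eta}$.
\end{lemma}

\begin{proof}
We first show that $\|q\|\le C\nu$, where $\nu=\delta+J^{(1+\eta)/2}$. By \eqref{Iq},
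\eqref{PS} and Lemma \ref{lemtable} (ii),
\[
\big\|-q''+\beta^2q-\big(f(K+q)-f(K)\big)\big\|_{H^{-1}}\le C\nu.
\]
Since $K_j$ is orthogonal to $Z_j$ and $\tilde Z_j$, \eqref{orth} and Lemma \ref{lemtable} (i) give
\begin{equation}\label{almost}
|\la q,Z_j\ra|+|\la q,\tilde Z_j\ra|\le CJ^{3/4}\le C\nu.
\end{equation}
Suppose that $\nu/\|q\|\to0$ along a sequence $s_n\to\infty$. At these times, let
$r_n=q/\|q\|$ and $V_n=\int_0^1f'(K+\tau q)\,d\tau$. Then
\begin{equation}\label{rn}
-r_n''+\beta^2r_n-V_nr_n\to0\quad\mbox{in }H^{-1}.
\end{equation}
Fix $j$. Any weak limit $r\in H^1$ of $e^{-i\theta_j}r_n(\cdot+\zeta_j)$ solves
\[
-r''+\beta^2r=pQ^{p-1}\Re r+iQ^{p-1}\Im r.
\]
The equation for $\Re r$ is also solved by $Q'$, and the equation for $\Im r$ by $Q$. The
Wronskian of two $H^1$ solutions is constant and integrable, hence zero. Thus
$\Re r\in\R Q'$ and $\Im r\in\R Q$, and \eqref{almost} forces $r=0$. So
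$r_n(\cdot+\zeta_j)\to0$ locally uniformly for each $j$. Pairing \eqref{rn} with $r_n$, we
reach the contradiction
\[
1\le o(1)+C\int\Big(\sum_jQ_j^{p-1}+|q|^{p-1}\Big)|r_n|^2\to0.
\]
Hence $\|q\|^2\le C(\delta^2+J^{1+\eta})$.

Now add the identities of Lemma \ref{lemtable} (iii) for the indices $1,\dots,j$. The sums
telescope, and \eqref{PS} gives
\[
J_j\le|J_j\cos b_j|+|J_j\sin b_j|\le C(\delta+J^{1+\eta}).
\]
Since $J\to0$, we get $J\le C\delta$, and the bound on $q$ follows.
\end{proof}

\subsection{Decay of the dissipation}\label{sub32}

\begin{lemma}[A \L ojasiewicz inequality and its consequences]\label{lemloj}
The function $\cE(s)=E(s)-kI(Q)$ satisfies $0\le\cE(s)\le C\delta(s)$ and $\cE(s)\le C/s$
for large $s$. Moreover, $\delta^{1+\eta}$ is integrable near $+\infty$.
\end{lemma}

\begin{proof}
We average \eqref{virial} against $\chi$. Since $|G|\le C\|W_s\|_2$, an integration by
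parts shows that $G'$ contributes $O(\delta)$. By \eqref{av} and \eqref{PS},
\[
2\int_0^1\chi(\tau)E(s+\tau)\,d\tau=\frac{p-1}{p+1}\|v\|_{p+1}^{p+1}+O(\delta)
=2I(v)-\la I'(v),v\ra+O(\delta)=2I(v)+O(\delta).
\]
The map $I'$ is Lipschitz on bounded sets, so $|I(v)-I(K)|\le C\delta\|q\|+C\|q\|^2$.
Lemmas \ref{lemtable} (i) and \ref{lemsize} then give $I(v)=kI(Q)+O(\delta)$. Therefore
\[
\int_0^1\chi(\tau)\cE(s+\tau)\,d\tau=O(\delta(s)).
\]
As $\cE$ is nonincreasing, it tends to $0$, and $0\le\cE(s+1)\le C\delta(s)$. By
\eqref{defdelta}, we get $\cE(s)\le C\delta(s)$ and then
\[
\cE(s)-\cE(s+1)\ge c\,\cE(s)^2.
\]
So $1/\cE(s+1)\ge1/\cE(s)+c$ as long as $\cE(s+1)>0$, which gives $\cE(s)\le C/s$.

By \eqref{diss}, $\int_S^\infty\delta^2\le C/S$. H\"older's inequality yields
\[
\int_S^{2S}\delta^{1+\eta}\le S^{\frac{1-\eta}2}\,(C/S)^{\frac{1+\eta}2}\le CS^{-\eta},
\]
and we sum over dyadic values of $S$.
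\end{proof}

\begin{proof}[Proof of \eqref{strong}]
The convergence of $E$ has just been proved. We have
\[
\|W\|^2=\|K\|^2+\|W-K\|^2+2\sum_j\la f(K_j),W-K\ra,
\]
and $W-K\to0$ in $L^2\cap L^\infty$. Hence
\[
E=I(K)+\frac12\|W-K\|^2+\frac12\int\mu|W_s|^2+o(1).
\]
Since both $E$ and $I(K)$ tend to $kI(Q)$, the claim follows.
\end{proof}

\subsection{Equations for the centers and the phases}\label{sub33}

\begin{proof}[Proof of \eqref{toda1} and \eqref{toda2}]
Let $\psi=\mu v_s+\Lambda q$. By \eqref{av} and Lemma \ref{lemsize},
$\|\psi\|_2\le C\delta^{1/2}$. Equation \eqref{eqv} reads
\[
\Lambda K_s+\psi_s=-I'(v)+R,\qquad K_s=\sum_l(\zeta_l'Z_l+\theta_l'\tilde Z_l).
\]
We pair it with $Z=Z_j$ and with $Z=\tilde Z_j$, and we estimate each term.

\smallskip\noindent
- \emph{The term $\Lambda K_s$.} As $\Lambda$ has real coefficients,
$\la\Lambda Z_j,\tilde Z_j\ra=\la\Lambda\tilde Z_j,Z_j\ra=0$. The indices $l\ne j$
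contribute $O(\delta J^{3/4})$, by \eqref{orth} and Lemma \ref{lemtable} (i). Thus
\eqref{skew} gives
\[
\la\Lambda K_s,Z_j\ra=2\beta\|Q'\|_2^2\,\zeta_j'+O(\delta^{7/4}),\qquad
\la\Lambda K_s,\tilde Z_j\ra=2\beta\|Q\|_2^2\,\theta_j'+O(\delta^{7/4}).
\]
- \emph{The term $\psi_s$.} Since $\|\partial_sZ\|_2\le C\delta$, we have
$\la\psi_s,Z\ra=\la\psi,Z\ra'+O(\delta^{3/2})$.

\smallskip\noindent
- \emph{The term $R$.} The average of $f'(v(s))(W(s+\tau)-v(s))$ against $\chi$ is zero. So
\eqref{taylor}, H\"older's inequality and \eqref{av} give
\[
|\la R,Z\ra|\le C\sup_{0\le\tau\le1}\int|W(s+\tau)-v(s)|^{\bar p}\,Q_j\le C\delta^{\bar p}.
\]

Now set
\[
\zeta_j^*=\zeta_j+\frac{\la\psi,Z_j\ra}{2\beta\|Q'\|_2^2},\qquad
\theta_j^*=\theta_j+\frac{\la\psi,\tilde Z_j\ra}{2\beta\|Q\|_2^2}.
\]
These corrections are $O(\delta^{1/2})$, so they change $J_je^{ib_j}$ by $O(\delta^{3/2})$.
By Lemmas \ref{lemtable} (iii) and \ref{lemsize}, the functions $\zeta_j^*$, $\theta_j^*$
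solve \eqref{toda1} and \eqref{toda2} with
\[
A=\frac\gamma{2\|Q'\|_2^2},\qquad B=\frac\gamma{2\beta\|Q\|_2^2},
\]
and with errors $O(\delta^{1+\eta})$. These errors are integrable by Lemma \ref{lemloj}.

It remains to compare this value of $A$ with \eqref{defA}. Since $Q'=-\beta Q\tanh\xi$, two
integrations by parts give
\[
\int_\R Q^pe^{\beta\xi}d\xi=p\int_\R Q^pe^{\beta\xi}\tanh\xi\,d\xi,\qquad
2\|Q'\|_2^2=2\beta^2\kappa_0^2\int_{-1}^1\frac{y^2\rho}{1-y^2}\,dy
=\beta\kappa_0^2\int_{-1}^1\rho\,dy.
\]
So the two values agree, and Proposition \ref{proptoda} is proved.
\end{proof}

\section{Real-valued asymptotics for the complex Toda system}\label{sec4}

This section concerns only the system \eqref{toda1}--\eqref{toda2}. We treat the phases
first, then the signs, and finally the centers.

\begin{proposition}[Asymptotic behavior of the parameters]\label{propode}
Let $k\ge2$, and let $\zeta_j$, $\theta_j$ be $C^1$ solutions of
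\eqref{toda1}--\eqref{toda2} such that $\zeta_{j+1}-\zeta_j\to\infty$ for $1\le j\le k-1$.
Then there are real numbers $\theta_\infty$ and $\zeta_\infty$ such that, for all $j$,
\[
e^{i\theta_j(s)}\to(-1)^{j+1}e^{i\theta_\infty}\quad\mbox{and}\quad
\zeta_j(s)-\bar\zeta_j(s)\to\zeta_\infty\quad\mbox{as }s\to\infty.
\]
\end{proposition}

\begin{proof}
The letter $g$ denotes nonnegative integrable functions, which may change from line to line.

\smallskip
\textbf{Step 1: The phases converge.} For $1\le j\le k-1$, let
\[
\phi_j=\operatorname{dist}(b_j,2\pi\mathbb Z)\in[0,\pi],\qquad S_j=J_j|\sin b_j|,\qquad
S_0=S_k=0.
\]
The functions $\phi_j$ are locally Lipschitz, and \eqref{toda2} gives
\[
b_j'=B\,(J_{j+1}\sin b_{j+1}-2J_j\sin b_j+J_{j-1}\sin b_{j-1})+L^1.
\]
We claim that, almost everywhere,
\begin{equation}\label{kato}
\phi_j'\le B\,(S_{j+1}-2S_j+S_{j-1})+g.
\end{equation}
Where $\sin b_j\ne0$, this follows from $\phi_j'=\operatorname{sgn}(\sin b_j)\,b_j'$. Where
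$\sin b_j=0$, we have $S_j=0$, and $\phi_j$ takes one of its extreme values, so that
$\phi_j'=0$ if it exists. This proves \eqref{kato}.

The weights $\sigma_j=j(k-j)/2$ satisfy $\sigma_0=\sigma_k=0$ and
$\sigma_{j+1}-2\sigma_j+\sigma_{j-1}=-1$. Hence
\[
\Big(\sum_{j=1}^{k-1}\sigma_j\phi_j\Big)'\le-B\sum_{j=1}^{k-1}S_j+g.
\]
The sum on the left is nonnegative, so every $S_j$ is integrable. By \eqref{toda2}, every
$\theta_j$ converges. We denote the limit of $b_j$ by $b_j^\infty$.

\smallskip
\textbf{Step 2: Neighbors are opposite.} By \eqref{toda1}, the center of mass
$\zeta_c=\frac1k\sum_l\zeta_l$ has an integrable derivative. Let $\zeta_\infty$ be its
limit. For $1\le j\le k-1$,
\[
\sum_{l\le j}(\zeta_l-\zeta_c)=-\frac1k\sum_{l\le j<m}(\zeta_m-\zeta_l)\to-\infty,
\]
while the derivative of this sum is $AJ_j\cos b_j+L^1$. Therefore
\begin{equation}\label{div}
\int^sJ_j\cos b_j\to-\infty\quad\mbox{as }s\to\infty.
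\end{equation}
In particular $J_j$ is not integrable. Since $S_j$ is integrable, $\sin b_j^\infty=0$. Then
\eqref{div} forces $\cos b_j^\infty=-1$, which is the assertion on the phases.

\smallskip
\textbf{Step 3: The centers.} For large $s$ we have $\cos b_j\le0$, and so
$0\le J_j(1+\cos b_j)\le S_j$. Thus \eqref{toda1} becomes
\[
\zeta_j'=A\,(J_{j-1}-J_j)+L^1.
\]
Let $z_j=\zeta_j-\bar\zeta_j-\zeta_c$, so that $\sum_jz_j=0$. By \eqref{zbar},
$e^{-\beta(\bar\zeta_{j+1}-\bar\zeta_j)}=c_j/s$ with $c_j>0$. Subtracting \eqref{toda} and
summing by parts, we obtain
\[
\frac12\big(|z|^2\big)'\le\frac As\sum_{j=1}^{k-1}c_j\,(z_{j+1}-z_j)
\big(e^{-\beta(z_{j+1}-z_j)}-1\big)+g|z|.
\]
Each term of the sum is nonpositive, so $z$ is bounded. The sum is then at most
$-c\sum_j(z_{j+1}-z_j)^2$. As $\sum_jz_j=0$, we get $(|z|^2)'\le-c|z|^2/s+g$ for some
$c>0$. Integrating from a large time $s_1$,
\[
|z(s)|^2\le Cs^{-c}+\int_{s_1}^s\Big(\frac\tau s\Big)^cg(\tau)\,d\tau,
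\]
which tends to $0$ by dominated convergence.
\end{proof}

\section{The number of solitons and conclusion of the proof}\label{sec5}

It remains to show that every point is proper and that $k\ge2$ on $\cS$. There are three
steps:\\
- In Section \ref{sub51}, we extend small solutions across the side of the light cone.\\
- In Section \ref{sub52}, we treat the cases $k=0$ and $k=1$.\\
- In Section \ref{sub53}, we prove Theorem \ref{th1}.

\subsection{Extension across the light cone}\label{sub51}

Given $a\in\R$, we use the null coordinates
\[
X=T(a)-t-(x-a),\qquad Y=T(a)-t+(x-a).
\]
In $\{t\ge0\}$, the cone $\cC_a$ is $\{X>0,\,Y>0\}$, and there
\begin{equation}\label{null}
W_a=(XY)^{\beta/2}u,\qquad Y/X=e^{2\xi},\qquad X+Y=2e^{-s}.
\end{equation}
Equation \eqref{equ} reads $4\partial_X\partial_Yu=f(u)$. On a rectangle
$[X,X']\times[Y,Y']\subset D$, this gives
\begin{equation}\label{rect}
u(X,Y)=u(X',Y)+u(X,Y')-u(X',Y')+\frac14\int_X^{X'}\!\!\int_Y^{Y'}f(u).
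\end{equation}
We fix $\epsilon=\epsilon(p)>0$ so small that $\frac{p-1}2(4\epsilon)^p<\epsilon$.

\begin{lemma}[Crossing the side of the cone]\label{lemcross}
Let $a$ be proper and $\lambda\in(0,\infty]$. Assume that $|W_a|\le\epsilon$ at all points
of $\cC_a\cap\{X\le\lambda Y\}$ close enough to the vertex. Then there are $X_0,Y_0>0$ such
that, with $h(Y)=\min(\lambda Y,X_0)$, the set
\[
\Omega=\{0<Y\le Y_0,\ |X|\le h(Y)\}
\]
lies in $D$, and $|u|\le4\epsilon\,(Yh(Y))^{-\beta/2}$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose $Y_0\in(0,T(a))$ so that the hypothesis holds for $X,Y\le Y_0$. As $a$ is proper,
$(0,Y_0)\in D$. So we can choose $X_0\in(0,Y_0]$ so small that the segment
$[-X_0,X_0]\times\{Y_0\}$ lies in $D$ and that $|u|\le\epsilon(X_0Y_0)^{-\beta/2}$ on it.

Let $M(Y)=(Yh(Y))^{-\beta/2}$ and $\Omega_\tau=\Omega\cap\{Y\ge\tau\}$. We say that
$\tau\in(0,Y_0]$ is \emph{good} if $\Omega_\tau\subset D$ and $|u|\le4\epsilon M(Y)$ on
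$\Omega_\tau$. The good values form an interval containing $Y_0$. We show that it is open
and closed in $(0,Y_0]$.

Let $\tau$ be good and $(X,Y)\in\Omega_\tau$. Since $h$ is nondecreasing, the rectangle
$[X,h(Y)]\times[Y,Y_0]$ lies in $\Omega_\tau$, and we apply \eqref{rect} to it. Each of the
three corner terms is at most $\epsilon M(Y)$ in modulus: the first by the hypothesis and
\eqref{null}, the other two by the choice of $X_0$. As $\beta/2=1/(p-1)$, the integral term
is at most
\[
\frac14\cdot2h(Y)\,(4\epsilon)^p\,h(Y)^{-\frac p{p-1}}\int_Y^\infty r^{-\frac p{p-1}}\,dr
=\frac{p-1}2(4\epsilon)^pM(Y)<\epsilon M(Y).
\]
Thus $|u|<4\epsilon M(Y)$ on the compact set $\Omega_\tau$. By continuity, slightly smaller
values of $\tau$ are good.

Next, let $0<\tau<Y_0$ and assume that all larger values are good. Take $|X|\le h(\tau)$.
The open backward cone with vertex $(X,\tau)$ is $\{X'>X,\ Y'>\tau,\ t\ge0\}$. It is covered
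by $\Omega\cap\{Y>\tau\}$ and by the closed backward cones with vertices $(0,\tau)$ and
$(-X_0,Y_0)$. These two cones are compact subsets of $D$. Hence $u$ is defined and bounded
on the open cone, and \eqref{unb} shows that its vertex $(X,\tau)$ lies in $D$. The bound
extends by continuity, so $\tau$ is good.
\end{proof}

By the symmetry $x\mapsto2a-x$, the lemma also holds with $X$ and $Y$ exchanged.

\subsection{Points with fewer than two solitons}\label{sub52}

\begin{proposition}[Lower bounds on the number of solitons]\label{propk}
$ $\\
(i) If $a$ is proper, then $\|W_a(s)\|_\infty$ does not tend to $0$. In particular, $k(a)\ge1$.\\
(ii) Every point is proper.\\
(iii) If $k(a)=1$, then $a$ is non-characteristic.
\end{proposition}

\begin{proof}
(i) Suppose that $\|W_a(s)\|_\infty\to0$. Lemma \ref{lemcross} with $\lambda=\infty$ gives
$|u|^{p-1}\le C/Y$ in $\cC_a$ near the vertex. By symmetry, $|u|^{p-1}\le C/X$ there as
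well. Now $\max(X,Y)\ge T(a)-t$, and $u$ is bounded in $\cC_a$ away from the vertex because
$a$ is proper. So the function $U(t)=\max_{|x-a|\le T(a)-t}|u(x,t)|$ satisfies
\[
U(t)^{p-1}\le\frac C{T(a)-t}\quad\mbox{for }0\le t<T(a).
\]
Duhamel's formula then gives
\[
U(t)\le C+\int_0^t(t-\tau)U(\tau)^p\,d\tau\le C+C\int_0^tU(\tau)\,d\tau.
\]
By Gronwall's lemma $U$ is bounded, which contradicts \eqref{unb}. The inequality
$k(a)\ge1$ now follows from Proposition \ref{propdec}.

\smallskip
(ii) Suppose that $b$ is not proper. By symmetry, we may assume that $T(x)=T(b)-(b-x)$ for
some $x<b$. Since $T$ is continuous and positive, there is a smallest such $x$, which we
call $a$. This point is proper. Indeed, for $x<a$, the Lipschitz property and the minimality
of $a$ give $T(x)>T(b)-(b-x)=T(a)-(a-x)$. For $x>a$,
\[
T(x)\ge T(b)-|x-b|=T(a)+(b-a)-|x-b|>T(a)-(x-a).
\]
If $(X,Y)$ are the null coordinates attached to $a$, then those attached to $b$ are
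$(X+2(b-a),Y)$. By \eqref{null} and Proposition \ref{propbound} applied at $b$, at every
point of $\cC_a$ we have
\[
|W_a|=\Big(\frac X{X+2(b-a)}\Big)^{\beta/2}|W_b|\le CX^{\beta/2}\le C\,(T(a)-t)^{\beta/2}.
\]
This contradicts (i).

\smallskip
(iii) If $k(a)=1$, then \eqref{toda1} says that $\zeta_1'$ is integrable, so $\zeta_1$ is
bounded. Since $W_a-K\to0$ in $L^\infty$, we have $|W_a|\le\epsilon$ whenever $|\xi|$ and
$s$ are large enough. By \eqref{null}, Lemma \ref{lemcross} applies with some
$\lambda\in(0,1)$. The points $(-\lambda Y,Y)$ thus lie in $D$ for small $Y>0$, which means
that
\[
T(x)>T(a)-\frac{1-\lambda}{1+\lambda}\,|x-a|
\]
for $x>a$ close to $a$. The same argument applies on the left of $a$, so \eqref{nonchar} holds.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{sub53}

Let $x_0\in\cS$. By Proposition \ref{propk}, $x_0$ is proper and $k=k(x_0)\ge2$. Hence
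Propositions \ref{proptoda} and \ref{propode} apply. We set $\bar\theta(x_0)=\theta_\infty$
and $\bar\zeta(x_0)=\zeta_\infty$. By \eqref{strong} and the continuity of translations in
$H^1$,
\[
\Big\|W_{x_0}(s)-e^{i\bar\theta(x_0)}\sum_{j=1}^k(-1)^{j+1}
Q\big(\cdot-\bar\zeta_j(s)-\bar\zeta(x_0)\big)\Big\|^2+\int\mu|\partial_sW_{x_0}|^2\to0,
\]
and $E(s)\to kI(Q)=kE(\kappa_0,0)$. The change of variables is linear, so the norm
comparison in \eqref{dict} applies to this difference and gives \eqref{decom}. Theorem
\ref{th1} is proved.\qed

\appendix

\section{Estimates for sums of solitons}\label{app}

We prove Lemma \ref{lemtable} here. At a given point $\xi$, let $m_1\ge m_2$ be the two
largest of the numbers $Q_l(\xi)$, with $m_2=0$ if $k=1$. Let $n$ be an index such that
$Q_n(\xi)=m_1$. We always expand $f$ around $K_n$, which does not vanish, so that the case
$p<2$ needs no separate treatment.

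\medskip

\textbf{Preliminary bounds.} Let $j\ne l$ and $L=|\zeta_j-\zeta_l|$. Since
$Q\le Ce^{-\beta|\xi|}$, for every $\alpha>0$ we have
\begin{equation}\label{prod}
\int(Q_jQ_l)^\alpha\le C_\alpha(1+L)e^{-\alpha\beta L}.
\end{equation}
As $m_2\le m_1\le\kappa_0$, $1<\bar p\le2$ and $(1+\bar p)/2=1+2\eta$, it follows that
\begin{equation}\label{mm}
(m_1^{\bar p-1}m_2)^2\le Cm_1^{\bar p-1}m_2^2\le Cm_1m_2^{\bar p},\qquad
\int m_1m_2^{\bar p}\le\int(m_1m_2)^{1+2\eta}\le CJ^{1+\eta}.
\end{equation}
Next, since $\beta\eta\le2$, we have uniformly in $\xi\in\R$
\[
Q(\xi-L)=2^\beta\kappa_0\,e^{\beta(\xi-L)}\big(1+e^{2(\xi-L)}\big)^{-\beta}
=2^\beta\kappa_0\,e^{\beta(\xi-L)}+O\big(e^{\beta(1+\eta)(\xi-L)}\big).
\]
We integrate this against $Q^p$ and $(Q^p)'$, which is allowed because $1+\eta<p$. Using the
parity of $Q$ when $l<j$, we obtain
\begin{equation}\label{inter}
\begin{aligned}
\int Q_j^p\,Q_l&=\gamma e^{-\beta L}+O\big(e^{-\beta(1+\eta)L}\big),\\
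-\int(Q_j^p)'\,Q_l&=\operatorname{sgn}(l-j)\,\beta\gamma e^{-\beta L}
+O\big(e^{-\beta(1+\eta)L}\big).
\end{aligned}
\end{equation}
Note that $e^{-\beta L}\le J$, and that $e^{-\beta L}\le J^2$ if $|l-j|\ge2$.

\medskip

\textbf{Proof of (i).} The first bound follows from \eqref{prod} with $\alpha=1$. For the
second, we write
\[
I(K)-kI(Q)=\sum_{j<l}\la f(K_j),K_l\ra-\frac1{p+1}\int\Big(|K|^{p+1}-\sum_jQ_j^{p+1}\Big).
\]
The last integrand is $O(m_1^pm_2)$. So the right-hand side is bounded by
$C\sum_{j\ne l}\int Q_j^pQ_l$, which is $O(J)$ by \eqref{inter}.

\medskip

\textbf{Proof of (ii).} We have
\[
\Big|f(K)-\sum_lf(K_l)\Big|\le|f(K)-f(K_n)|+Cm_2^p\le Cm_1^{\bar p-1}m_2,
\]
and we apply \eqref{mm}.

\medskip

\textbf{Proof of (iii).} Let $\Gamma_j=f(v)-\sum_lf(K_l)-f'(K_j)(v-K_j)$. By \eqref{Iq},
\[
-I'(v)=-\big(-\partial_\xi^2+\beta^2-f'(K_j)\big)q+\sum_{l\ne j}f'(K_j)K_l+\Gamma_j.
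\]
The operator acting on $q$ is symmetric and annihilates $Z_j$ and $\tilde Z_j$. Moreover,
$f'(K_j)Z_j=-e^{i\theta_j}(Q_j^p)'$ and $f'(K_j)\tilde Z_j=ie^{i\theta_j}Q_j^p$. Hence
\begin{align*}
-\la I'(v),Z_j\ra&=-\sum_{l\ne j}\cos(\theta_l-\theta_j)\int(Q_j^p)'Q_l+\la\Gamma_j,Z_j\ra,\\
-\la I'(v),\tilde Z_j\ra&=\sum_{l\ne j}\sin(\theta_l-\theta_j)\int Q_j^pQ_l
+\la\Gamma_j,\tilde Z_j\ra.
\end{align*}
By \eqref{inter}, the two sums equal the main terms in (iii) up to $O(J^{1+\eta})$. Since
$|Z_j|+|\tilde Z_j|\le CQ_j$, it suffices by \eqref{mm} to prove that
\begin{equation}\label{point}
Q_j|\Gamma_j|\le C\big(|q|^2+m_1m_2^{\bar p}\big).
\end{equation}
Put $h=v-K_n$, so that $|h|\le|q|+km_2$, and split $\Gamma_j$ into three terms:
\[
\Gamma_j=\big[f(K_n+h)-f(K_n)-f'(K_n)h\big]-\sum_{l\ne n}f(K_l)
+\big[f'(K_n)h-f'(K_j)(v-K_j)\big].
\]
After multiplication by $Q_j\le m_1$, the first term is at most
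$Cm_1^{\bar p-1}(|q|^2+m_2^2)$ by \eqref{taylor}, and the second is at most
$Cm_1m_2^{\bar p}$. The third term vanishes if $j=n$. If $j\ne n$, then $Q_j\le m_2$, and
its contribution is at most
\[
Cm_1^{\bar p-1}m_2(|q|+m_2)+Cm_2^{\bar p}(|q|+m_1)
\le Cm_1^{\bar p-1}m_2|q|+Cm_1m_2^{\bar p}.
\]
Young's inequality and \eqref{mm} now give \eqref{point}. Lemma \ref{lemtable} is proved.\qed

\end{document}
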